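\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the Zeno product formula for position measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schr\"odinger evolution which is interrupted ever more frequently by the projection onto an open set converges strongly to the evolution with Dirichlet boundary conditions, provided the complement satisfies a corkscrew condition. We prove this with a rate. We also construct a planar domain, smooth except at one point, for which the limit fails to exist for the free particle at every non-zero time.
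\end{abstract}

\section{Introduction}

Kato's product formula for form sums shows that repeated projection restricts a form.

\begin{thm} \label{tKato}
Let $H$ be a lower bounded self-adjoint operator with form $\h$. Let $P$ be an orthogonal projection such that $D(\h)\cap\ran P$ is dense in $\ran P$, and let $H_P$ be the operator in $\ran P$ associated with the restriction of $\h$. Then $\lim_{n\to\infty}(Pe^{-tH/n})^nf=e^{-tH_P}f$ for all $f\in\ran P$ and $t>0$.
\end{thm}
\noindent(See \cite{Kat}, page 194.)

The operator $H_P$ also arises by absorption, as the strong resolvent limit of $H+n(I-P)$. Arendt and Batty \cite{AB} studied absorption in connection with Dirichlet boundary conditions. Batty and ter Elst (\cite{BE} Theorem~1.3) obtained product formulas with a projection for the absorption of sectorial forms. Resolvent convergence passes to unitary groups, so absorption also yields $e^{-itH_P}$. Whether the product formula passes to unitary groups, that is, whether
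\begin{equation}
\lim_{n\to\infty}(Pe^{-itH/n})^nf=e^{-itH_P}f \qquad (f\in\ran P), \label{eZeno}
\end{equation}
is the Zeno problem of Friedman \cite{Fri} and Misra and Sudarshan \cite{MS}. Its principal case is the measurement of position, where $H=-\Delta$ and $P=1_\Omega$ for an open set $\Omega\subset\R^d$. Then (\ref{eZeno}) says that continual observation acts as a hard wall. We prove this for a large class of sets, and we show that it is false in general.

The positive result allows rough coefficients. Let $A$ be a bounded measurable function on $\R^d$ whose values are uniformly positive definite real symmetric matrices. Let $\vec b\in L_{2,\rm loc}(\R^d,\R^d)$, let $V\in L_{1,\rm loc}(\R^d)$ be real and set $\nabla_{b}=\nabla-i\vec b$. Define
\begin{equation}
\h(u,v)=\int A\nabla_bu\cdot\overline{\nabla_bv}+\int Vu\overline v \label{eform}
\end{equation}
on $D(\h)=\{u\in L_2:\nabla_bu\in L_2,\ V_+^{1/2}u\in L_2\}$. We assume that $V_-$ is form bounded, with relative bound less than $1$, with respect to the form in which $V$ is replaced by $V_+$. Let $H$ be the associated operator and $\|\cdot\|_\h$ the form norm.

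For an open set $\Omega$ write $K=\R^d\setminus\Omega$ and $P=1_\Omega$. Let $\h_\Omega$ be the restriction of $\h$ to $\{u\in D(\h):u=0\text{ a.e.\ on }K\}$ and let $H_\Omega=H_P$ be the associated operator in $L_2(\Omega)$. We say that $\Omega$ satisfies the {\bf exterior corkscrew condition} if there are $c_0,r_0\in(0,1]$ such that $K\cap B(x,r)$ contains a ball of radius $c_0r$ for all $x\in K$ and $r\in(0,r_0]$. Examples are bounded Lipschitz domains, the von Koch snowflake and the configuration space of finitely many hard spheres.

\begin{thm} \label{tconv}
Let $H$ be as above and suppose that $\Omega$ satisfies the exterior corkscrew condition. Then there are $c,\gamma>0$ such that
\[
\|(Pe^{-itH/n})^nf-e^{-itH_\Omega}f\|\le c\,(1+|t|)\Big(\frac{|t|}n\Big)^\gamma\|f\|_\h
\]
for all $f\in D(\h_\Omega)$, $t\in\R$ and $n\in\N$. In particular, {\rm(\ref{eZeno})} holds for all $f\in L_2(\Omega)$, locally uniformly in $t$.
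\end{thm}

This covers many-body Coulomb Hamiltonians. The exponent $\gamma$ cannot exceed $\frac12$ in general. In Proposition~\ref{prate} we show that, for an eigenstate in a smooth domain, the probability of ever finding the particle outside $\Omega$ is $n^{-1/2+o(1)}$.

Our second theorem shows that one bad boundary point can destroy the convergence.

\begin{thm} \label{tdiv}
Let $H=-\Delta$ in $L_2(\R^2)$. There exist a compact set $K$, consisting of the origin and a sequence of pairwise disjoint closed discs which converges to the origin, and a non-zero $\psi\in L_2(\Omega)$, where $\Omega=\R^2\setminus K$, such that the following holds for every $t\in\R\setminus\{0\}$.
\begin{itemize}
\item[\rm(a)] A subsequence of $\big((Pe^{it\Delta/n})^n\psi\big)_{n\in\N}$ converges to $e^{-itH_\Omega}\psi$.
\item[\rm(b)] Another subsequence converges to $e^{it}\psi$.
\item[\rm(c)] These two limits are different.
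\end{itemize}
Hence in every dimension $d\geq2$ there is a connected open set for which the Zeno products of the free particle do not converge, even weakly, at any $t\neq0$.
\end{thm}

In Statement~(b) the measurements create a bound state with energy $-1$, although $H$ and $H_\Omega$ are positive. We do not know whether (\ref{eZeno}) holds for the Laplacian and all open subsets of $\R$.

Facchi, Pascazio, Scardicchio and Schulman \cite{FPSS} derived the Dirichlet limit by a formal stationary phase argument, for boundaries which are smooth apart from finitely many points. Exner and Ichinose \cite{EI1} proved (\ref{eZeno}) under the hypotheses of Theorem~\ref{tKato} in the topology of $L_{2,\rm loc}$ with respect to $t$, and in norm if $P$ has finite rank. The counterexamples of Matolcsi and Shvidkoy \cite{MaS} do not satisfy those hypotheses.

Theorem~1.1 in \cite{EI2} asserts that (\ref{eZeno}) always holds in norm under the hypotheses of Theorem~\ref{tKato}, and Section~5 of that paper deduces the case of smooth domains. The hypotheses hold for $-\Delta$ and every open set. So Theorem~\ref{tdiv} shows that this assertion is false, and it cannot be used to obtain the convergence in Theorem~\ref{tconv}. We know of no other earlier proof of that convergence, even for a ball. There is no conflict with \cite{EI1}, since the subsequence in Statement~(b) depends on $t$.

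Section~\ref{S2} contains two lemmas on products, and Section~\ref{S3} the proof of Theorem~\ref{tconv}. In Section~\ref{S4} we build an arbitrarily small obstacle which binds a particle at one measurement frequency. In Section~\ref{S5} we combine such obstacles to prove Theorem~\ref{tdiv}.

\section{Products with a projection} \label{S2}

Both theorems rest on the observation that errors made outside $\Omega$ add up in squares. We need this also for partial absorption.

\begin{lemma} \label{lstab}
Let $U$ be unitary in $L_2(\R^d)$, let $\theta\colon\R^d\to[0,1]$ be measurable and $p=1-\theta$. Let $u_0,\dots,u_n\in L_2(\R^d)$ and suppose that
\[
pUu_k-u_{k+1}=r_k+\theta^{1/2}q_k,\qquad \|r_k\|\le\alpha,\quad\|q_k\|\le\beta
\]
for all $k<n$. Then $\|(pU)^nu_0-u_n\|\le n\alpha+\sqrt n\,\beta$.
\end{lemma}
\begin{proof}
Set $e_k=(pU)^ku_0-u_k$. Then $e_{k+1}=pUe_k+\theta^{1/2}q_k+r_k$. Since $p^2+\theta\le1$, the Cauchy--Schwarz inequality gives $|pUe_k+\theta^{1/2}q_k|^2\le|Ue_k|^2+|q_k|^2$ pointwise. Hence $\|e_{k+1}\|\le(\|e_k\|^2+\beta^2)^{1/2}+\alpha$ and the lemma follows by induction.
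\end{proof}

A {\bf disc set} is a finite, possibly empty, union of pairwise disjoint closed discs in $\R^2$. Partial absorption can be imitated by disc sets.

\begin{lemma} \label{lrelax}
Let $U_s=e^{is(\Delta-1)}$ in $L_2(\R^2)$. Let $K'$ be a disc set and $B$ an open disc disjoint from $K'$. Let $\theta\colon\R^2\to[0,1]$ be measurable, with $\theta=1$ on $K'$ and $\theta=0$ outside $K'\cup B$. Then there are disc sets $E_j\subset B$ such that, with $\theta_j=1_{K'\cup E_j}$,
\[
\lim_{j\to\infty}\big(((1-\theta_j)U_s)^nu,v\big)=\big(((1-\theta)U_s)^nu,v\big)
\]
for all $n\in\N$ and $u,v\in L_2(\R^2)$, locally uniformly in $s\in(0,\infty)$.
\end{lemma}
\begin{proof}
Divide the plane into squares of side $1/j$. In the interior of each square contained in $B$ choose a disc set whose area differs by at most $j^{-3}$ from the integral of $\theta$ over the square. Let $E_j$ be the union. Then $\theta_j\to\theta$ weakly$^*$ in $L_\infty$, so multiplication by $\theta_j$ turns norm convergent sequences into weakly convergent ones.

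Let $s_j\to s>0$ and $C=K'\cup B$. By the formula for the kernel, $1_CU_{ks_j}1_C\to1_CU_{ks}1_C$ in Hilbert--Schmidt norm for all $k\in\N$. So these operators turn weakly convergent sequences into norm convergent ones. Expand $((1-\theta_j)U_{s_j})^nu$ as a sum of terms $\pm U_{k_0s_j}\theta_jU_{k_1s_j}\cdots\theta_jU_{k_ms_j}u$ with $k_1,\dots,k_m\geq1$. Since $\theta_j=1_C\theta_j1_C$, each term converges weakly to the corresponding term for $\theta$ and $s$.
\end{proof}

\section{Corkscrew sets} \label{S3}

In this section we adopt the assumptions of Theorem~\ref{tconv}. Adding a constant to $H$ multiplies both sides of (\ref{eZeno}) by the same phase. So we may assume that $H\geq I$, that $\|u\|_\h^2=\h(u)$, and that this norm is equivalent to $\|\nabla_bu\|+\|V_+^{1/2}u\|+\|u\|$. The constants in $\lesssim$ depend only on $\h$ and $\Omega$.

If $\varphi$ is a bounded real Lipschitz function and $u\in D(\h)$, then $\varphi u\in D(\h)$ and the product rule gives
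\begin{gather}
\|\varphi u\|_\h\lesssim\|\varphi\|_\infty\|u\|_\h+\|u\nabla\varphi\|, \label{eprod}\\
\h(\varphi u)=\RRe\h(u,\varphi^2u)+\int(A\nabla\varphi\cdot\nabla\varphi)|u|^2. \label{eIMS}
\end{gather}
Let $\delta\in(0,1]$. Define $\Omega^\delta=\{x:\dist(x,\Omega)<\delta\}$ and
\[
D_\delta=\{u\in D(\h):u=0\text{ a.e.\ outside }\Omega^\delta\},\qquad \rho=\delta+\min(1,\dist(\cdot,K)).
\]
Fix a Lipschitz function $\eta$ with values in $[0,1]$ such that $\eta=0$ on $\Omega^{\delta/2}$, $\eta=1$ outside $\Omega^\delta$ and $|\nabla\eta|\le2/\delta$.

The first lemma is a Hardy inequality, which we prove by the maximal function argument of \cite{Haj}.

\begin{lemma} \label{lHardy}
One has $\|u/\rho\|\lesssim\|u\|_\h$ for all $u\in D_\delta$.
\end{lemma}
\begin{proof}
The diamagnetic inequality gives $|u|\in W^{1,2}$ and $\|\nabla|u|\|\lesssim\|u\|_\h$. It suffices to consider points $x$ with $2\rho(x)\le c_0r_0$. Apply the corkscrew condition with $r=2\rho(x)/c_0$ at a point of $K$ nearest to $x$. One obtains a ball of radius $2\rho(x)$ in $K\cap B(x,c\rho(x))$, where $c=1+2/c_0$. The concentric ball of radius $\rho(x)\geq\delta$ does not meet $\Omega^\delta$, so $u$ vanishes on it. By the potential estimate (\cite{GT} Lemma~7.16),
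\[
|u(x)|\lesssim\int_{B(x,c\rho(x))}\frac{|\nabla|u|(x')|}{|x-x'|^{d-1}}\,dx'\lesssim\rho(x)\,(\mathsf M\nabla|u|)(x)
\]
for almost every such $x$. The Hardy--Littlewood maximal operator $\mathsf M$ is bounded on $L_2$.
\end{proof}

Next we move the boundary a distance $\delta$ into $K$. This use of a Hardy inequality is in the spirit of Davies \cite{Dav2}.

\begin{lemma} \label{lmove}
There exists an $\varepsilon\in(0,1]$, independent of $\delta$, with the following property. Let $f\in D(H_\Omega)$ and $g=H_\Omega f$. Let $v\in D_\delta$ be such that $\h(v,z)=(g,z)$ for all $z\in D_\delta$. Then
\begin{gather}
\|v-f\|_\h+\delta^{-1}\|1_Kv\|\lesssim\delta^\varepsilon\|g\|, \label{emove1}\\
\h(v,z)=(g,z)+\h(v-f,\eta z)\qquad\text{for all }z\in D(\h). \label{emove2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\varphi=\rho^{-\varepsilon}$. Then $\varphi\le2/\rho$ and $|\nabla\varphi|\le\varepsilon\varphi/\rho$. By (\ref{eIMS}) and Lemma~\ref{lHardy},
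\[
\|\varphi v\|_\h^2\lesssim\|g\|\,\|\varphi v/\rho\|+\varepsilon^2\|\varphi v/\rho\|^2\lesssim\|g\|\,\|\varphi v\|_\h+\varepsilon^2\|\varphi v\|_\h^2.
\]
For a small fixed $\varepsilon$ this gives $\|\varphi v\|_\h+\|\varphi v/\rho\|\lesssim\|g\|$. Since $\rho=\delta$ on $K$, the bound for $1_Kv$ follows.

Let $\zeta=(2-\rho/\delta)_+$. Then $\zeta\rho^\varepsilon\lesssim\delta^\varepsilon$ and $|\nabla(\zeta\rho^\varepsilon)|\lesssim\delta^\varepsilon/\rho$. So $\|\zeta v\|_\h\lesssim\delta^\varepsilon\|g\|$ by (\ref{eprod}). Now $(1-\zeta)v\in D(\h_\Omega)$, and $f$ is the $\h$-orthogonal projection of $v$ onto $D(\h_\Omega)$. Hence $\|v-f\|_\h\le\|\zeta v\|_\h$, which proves (\ref{emove1}).

Finally, $(1-\eta)z\in D_\delta$ and $\eta g=0$. Moreover, $\h(f,\eta z)=0$ because the supports are disjoint. This gives (\ref{emove2}).
\end{proof}

The third lemma follows from Davies' method of exponential weights \cite{Dav1}.

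\begin{lemma} \label{loff}
There is a $c>0$ such that $\|\eta e^{-(\tau+is)H}z\|_\h\lesssim\tau^{-1/2}e^{-c\delta^2/\tau}\|z\|$ whenever $0<\tau\le\delta^2$, $|s|\le\tau$ and $z\in L_2(\Omega)$.
\end{lemma}
\begin{proof}
Let $\varphi=\min(1,\dist(\cdot,\Omega))$, $\lambda>0$ and $u(r)=e^{\lambda\varphi}e^{-r(\tau+is)H}z$. The product rule gives
\[
|\h(e^{-\lambda\varphi}u,e^{\lambda\varphi}u)-\h(u)|\lesssim\lambda\|u\|_\h\|u\|+\lambda^2\|u\|^2.
\]
Therefore
\[
\tfrac d{dr}\|u\|^2=-2\RRe\big((\tau+is)\h(e^{-\lambda\varphi}u,e^{\lambda\varphi}u)\big)\le c_1\tau\lambda^2\|u\|^2
\]
with $c_1>0$ depending only on $\h$. Write $y=e^{-(\tau+is)H}z$. Since $u(0)=z$, the choice $\lambda=\delta/(2c_1\tau)$ gives $\|1_{\{\varphi\geq\delta/2\}}y\|\le e^{-\delta^2/(8c_1\tau)}\|z\|$. By (\ref{eIMS}),
\[
\h(\eta y)\lesssim\|Hy\|\,\|\eta y\|+\delta^{-2}\|1_{\{\varphi\geq\delta/2\}}y\|^2,
\]
and $\|Hy\|\le\tau^{-1}\|z\|$.
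\end{proof}

\begin{proof}[Proof of Theorem~\ref{tconv}]
We treat $t>0$. For $t<0$ replace $i$ by $-i$ throughout. We may assume that $\tau=t/n\le1$. Set $U=e^{-i\tau H}$, $\delta=\tau^{1/2-\varepsilon/8}$ and $\gamma_0=\varepsilon/4$. Then $\delta^\varepsilon\le\tau^{\gamma_0}$ and $\delta^{1+\varepsilon}\le\tau^{1/2+\gamma_0}$. For $f,g,v$ as in Lemma~\ref{lmove} define $Jf=e^{-\tau H}v$. The map $J$ is linear.

Let $z\in L_2(\R^d)$ and $z'=\int_0^\tau e^{-sH}z\,ds$. Then $\|z'\|\le\tau\|z\|$ and $\|z'\|_\h\le\tau^{1/2}\|z\|$, so $\|\eta z'\|_\h\lesssim\tau^{1/2}\|z\|$. Since $(v-Jf,z)=\h(v,z')$, Lemma~\ref{lmove} gives $\|v-Jf\|\lesssim\tau^{1/2+\gamma_0}\|g\|$. Consequently
\begin{equation}
\|Jf-f\|\lesssim\tau^{\gamma_0}\|H_\Omega f\|,\qquad\|1_KJf\|\lesssim\tau^{1/2+\gamma_0}\|H_\Omega f\|. \label{eJ1}
\end{equation}

From now on let $f\in D(H_\Omega^2)$. If $z\in L_2(\Omega)$, then
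\[
((U-I)Jf,z)=-i\int_0^\tau\h(v,e^{-(\tau-is)H}z)\,ds.
\]
Insert (\ref{emove2}). By Lemma~\ref{loff} the term which contains $\eta$ is $O(\tau^N)\|g\|\,\|z\|$ for every $N$. Moreover, $\|e^{-(\tau+is)H}g-g\|\lesssim\tau^{1/2}\|g\|_\h$. Hence
\begin{equation}
\|P(U-I)Jf+i\tau H_\Omega f\|\lesssim\tau^{3/2}\|H_\Omega^2f\|. \label{eJ2}
\end{equation}

Set $f_k=e^{-ik\tau H_\Omega}f$ and $u_k=Jf_k$. Then
\[
PUu_k-u_{k+1}=P\big((U-I)Jf_k-J(f_{k+1}-f_k)\big)-1_KJf_{k+1}.
\]
One has $\|H_\Omega(f_{k+1}-f_k)\|\le\tau\|H_\Omega^2f\|$ and $\|f_{k+1}-f_k+i\tau H_\Omega f_k\|\le\tau^2\|H_\Omega^2f\|$. So by (\ref{eJ1}) and (\ref{eJ2}), Lemma~\ref{lstab} applies with $\theta=1_K$, $\alpha\lesssim\tau^{1+\gamma_0}\|H_\Omega^2f\|$ and $\beta\lesssim\tau^{1/2+\gamma_0}\|H_\Omega^2f\|$. Using (\ref{eJ1}) once more,
\[
\|(PU)^nf-e^{-itH_\Omega}f\|\lesssim(1+t)\tau^{\gamma_0}\|H_\Omega^2f\|.
\]
For general $f\in D(\h_\Omega)$ split the spectrum of $H_\Omega$ at $E=\tau^{-\gamma_0/2}$. The lower part contributes at most a constant times $(1+t)\tau^{\gamma_0}E^{3/2}\|f\|_\h$, and the upper part at most $2E^{-1/2}\|f\|_\h$. This proves the estimate with $\gamma=\gamma_0/4$. The last assertion follows by density.
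\end{proof}

The next proposition confirms the order which the expansion in \cite{FPSS} suggests.

\begin{prop} \label{prate}
Let $H=-\Delta$, let $\Omega$ be bounded with smooth boundary and let $f$ be a normalized eigenfunction of $H_\Omega$. Let $t>0$ and $p_n=1-\|(Pe^{it\Delta/n})^nf\|^2$. Then $p_n=n^{-1/2+o(1)}$.
\end{prop}
\begin{proof}
Here constants may also depend on $f$, $t$ and on a fixed $\varepsilon\in(0,\frac16)$. Let $E$ be the eigenvalue. Set $\tau=t/n$, $\delta=\tau^{1/2-\varepsilon}$, $U=e^{i\tau(\Delta+E)}$ and $z_k=(PU)^kf$. Then $p_n=\sum_{k<n}\|1_KUz_k\|^2$.

For $\phi\in C^\infty(\overline\Omega)$ let $\phi_\delta$ be the product of a fixed smooth extension of $\phi$ and a cut-off function. The cut-off equals $1$ on $\Omega$, is supported in $\Omega^\delta$, and its derivatives of order $j$ are $O(\delta^{-j})$. Since $\tau\delta^{-2}=\tau^{2\varepsilon}$, a Taylor expansion of high order gives
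\begin{equation}
P(U^{\pm1}-I)\phi_\delta=\pm i\tau(\Delta+E)\phi+O(\tau^2)\quad\text{in }L_2(\Omega). \label{eTaylor}
\end{equation}

Let $u=f_\delta$ and $e_k=z_k-u$. As $f$ vanishes on $\partial\Omega$, one has $\|1_Ku\|\lesssim\delta^{3/2}$ and $\|\Delta u\|\lesssim\delta^{-1/2}$. So $\|1_KUu\|\lesssim\delta^{3/2}$. The identity $e_{k+1}=PUe_k+P(U-I)u-1_Ku$ and (\ref{eTaylor}) give
\[
\|e_{k+1}\|^2\le\|e_k\|^2-\|1_KUe_k\|^2+O(\delta^3).
\]
Summing over $k$ one obtains $p_n+\max_{k\le n}\|e_k\|^2\lesssim n\delta^3\lesssim\tau^{1/2-3\varepsilon}$.

The normal derivative of $f$ is not identically zero, since $-\Delta$ has no eigenvalues in $L_2(\R^d)$. By Green's formula there is a $\phi\in C^\infty(\overline\Omega)$ with $(f,(\Delta+E)\phi)\neq0$. Now $1_KUz_k=(U-I)z_k-(z_{k+1}-z_k)$, and $z_k\to f$ uniformly in $k\le n$. So (\ref{eTaylor}) gives
\[
\lim_{n\to\infty}\sum_{k<n}(1_KUz_k,\phi_\delta)=it\,(f,(\Delta+E)\phi)\neq0.
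\]
The sum is $O((np_n\delta)^{1/2})$. Hence $p_n\gtrsim\tau^{1/2+\varepsilon}$ for large $n$.
\end{proof}

\section{A resonant obstacle} \label{S4}

From now on $d=2$. It is convenient to take $H=I-\Delta$ and $U_s=e^{-isH}$. Let $\Gamma\in L_2(\R^2)$ be the fundamental solution of $H$. For an open set $D$ and $x\in D$ let $G_{D,x}$ be the Dirichlet Green function of $H$ in $D$ with pole $x$, extended by zero.

Fix a disc set $K'$ and an open disc $B$ with centre $x_0$ and $\overline B\cap K'=\emptyset$. Fix closed discs $D_\pm\subset B$ with centres $x_0\pm(h,0)$ and radius $\varrho<h$. Let $G$ be the Green function of the complement of $K'\cup D_+\cup D_-$ with pole $x_0$. We show that a suitable obstacle in $B$ makes $G$ almost stationary.

\begin{prop} \label{pobst}
Let $\varepsilon>0$ and $T\geq1$. Then there exist $\tau\in(0,\varepsilon)$ and a disc set $E\subset B$ such that, with $P=1-1_{K'\cup E}$,
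\[
\|(PU_{t/n})^nG-G\|\le\varepsilon\qquad\text{for all }t\in[T^{-1},T]\text{ and }n=\lceil t/\tau\rceil.
\]
\end{prop}

The mechanism is as follows. If $\tau\kappa^2=2\pi$, then $e^{i\tau\Delta}$ fixes every function of $x_1$ with period $2\pi/\kappa$. This is the Talbot effect (see \cite{BK}). We add to $G$ a narrow standing beam of such waves, which has small norm, is focused at $x_0$ and is reflected at $D_+$ and $D_-$. Near the focus the beam is larger than $G$, so the sum has many zeros. Obstacles placed on these zeros absorb almost nothing, and yet they supply the source $\delta_{x_0}$ in the equation for $G$. The precise statement is the next lemma.

\begin{lemma} \label{lquasi}
For all small $\tau>0$ there exist $u\in W^{2,2}(\R^2)$ and $\mu,r\in L_2(\R^2)$ such that $\mu=0$ outside $K'\cup B$,
\[
U_\tau u-u=\tau(\mu+r),
\]
and, as $\tau\downarrow0$,
\begin{equation}
\|u-G\|^2+\|r\|^2+\tau^2\|Hu\|^2+\tau^{-1}\|1_{K'}u\|^2+\int_B|\mu|\,|u|\longrightarrow0. \label{equasi}
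\end{equation}
\end{lemma}
\begin{proof}
We may assume that $x_0=0$. Define $a>0$ by $\tau=2\pi a^{40}$ and set
\[
\kappa=a^{-20},\qquad\ell=a^2,\qquad w=a^{11},\qquad b=a^{9-1/8},\qquad\lambda=\log(1/a).
\]
Then $\tau\kappa^2=2\pi$ and $\kappa w^2=\ell$. All limits are for $a\downarrow0$. We write $F\preceq F'$ if $|F|\le c\lambda^mF'$, where $c$ and $m$ may depend on the orders of differentiation and decay involved, but not on $a$.

\medskip\noindent{\bf Step 1. An additional variable.}
Give $\T=\R/2\pi\mathbb Z$ its normalized measure. In $L_2(\R^2\times\T)$, with variables $(x,y)$, consider the self-adjoint Fourier multiplier
\[
L=\Delta_x+2\kappa\,\partial_1\partial_y-I.
\]
For a function $\cU$ on $\R^2\times\T$ and $\vartheta\in\T$ set $\cU^\vartheta(x)=\cU(x,\kappa x_1+\vartheta)$. The substitution $(x,\vartheta)\mapsto(x,\kappa x_1+\vartheta)$ preserves measure and transforms $L+\kappa^2\partial_y^2$ into $-H$. Since $e^{i\tau\kappa^2\partial_y^2}=I$, it follows that
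\begin{equation}
H\cU^\vartheta=-\big((L+\kappa^2\partial_y^2)\cU\big)^\vartheta,\qquad U_\tau\cU^\vartheta=(e^{i\tau L}\cU)^\vartheta \label{elift}
\end{equation}
for almost every $\vartheta$. We shall construct a real function $\cU$ such that $L\cU$ is concentrated where $\cU$ is small. In the variables $z=(x_1/\ell,x_2/w)$ one has
\begin{equation}
L=w^{-2}L_0+\partial_1^2-I,\qquad L_0=2\partial_{z_1}\partial_y+\partial_{z_2}^2. \label{eL0}
\end{equation}

\medskip\noindent{\bf Step 2. The slow part.}
Away from $0$ the function $G$ is smooth up to the circles which bound $K'\cup D_+\cup D_-$. It is strictly positive outside the discs, and by Hopf's lemma its gradient does not vanish on the circles. So it extends from the exterior of the discs to a function $\tilde G\in C^\infty(\R^2\setminus\{0\})$ which is strictly negative in their interiors. Then $G=\tilde G_+$ and $H\tilde G=\delta_0+\nu$, where $\nu$ is smooth and supported in the discs.

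Let $B_0=B(0,(h-\varrho)/2)$ and let $\chi\in C_c^\infty(B_0)$ equal $1$ near $0$. Fix a non-negative $m\in C_c^\infty((-1,1)^2)$ with integral $1$. Define
\[
m_a(x)=(\ell w)^{-1}m(z),\qquad g=\tilde G+\chi\,(\Gamma*m_a-\Gamma).
\]
Then $g$ is smooth, because $G-\Gamma$ is smooth near $0$. Moreover,
\begin{equation}
g=\tilde G+o(1),\qquad Hg=m_a+\nu+o(1)\qquad\text{in }L_2. \label{eg}
\end{equation}
Let the derivatives in $\Gamma*m_a$ fall on $m_a$ and use $\Gamma(x)\le c(1+|\log|x_2||)$. This gives $|\partial_z^\alpha g|\le c_\alpha\lambda$ for all $z\in[-1,1]^2$ and all multi-indices $\alpha$.

\medskip\noindent{\bf Step 3. The beam.}
Let
\[
\Psi(z)=(1+iz_1)^{-1/2}\exp\Big(-\frac{z_2^2}{2(1+iz_1)}\Big).
\]
Then $L_0(\Psi e^{iy})=0$. Let $\Lambda$ be a fixed multiple of $\lambda$ such that $\Lambda|\Psi|\geq2|g|$ for $z\in[-1,1]^2$. On this square define
\[
y_0(z)=\arccos\Big(\frac{-g}{\Lambda|\Psi|}\Big)-\arg\Psi,
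\]
with a smooth branch of the argument. All derivatives of $y_0$ are bounded uniformly in $a$, and
\begin{equation}
g+\Lambda\RRe(\Psi e^{iy_0})=0. \label{ezero}
\end{equation}
Let $\phi_a\in C^\infty(\T)$ be non-negative, with mean $1$, with support in $[-\lambda^{-2},\lambda^{-2}]$ and with all derivatives $\preceq1$. Set
\[
M(z,y)=m(z)\,\phi_a(y-y_0(z)).
\]
All derivatives of $M$ are $\preceq1$. Its Fourier coefficients $M_j$ with respect to $y$ satisfy $M_0=m$. For $j\neq0$ define
\[
\Phi_j(z_1,\cdot)=\frac1{2ij}\int_{-\infty}^{z_1}e^{i(z_1-s)\partial_{z_2}^2/(2j)}M_j(s,\cdot)\,ds .
\]
Then $\Phi=\sum_{j\neq0}\Phi_je^{ijy}$ is real and $L_0\Phi=M-m$. The beam is
\[
W=\Lambda\RRe(\Psi e^{iy})-\frac w\ell\,\Phi .
\]
By (\ref{eL0}),
\begin{equation}
LW=m_a-(\ell w)^{-1}M+(\partial_1^2-I)W. \label{eLW}
\end{equation}

The propagators $e^{is\partial_{z_2}^2/(2j)}$ with $|s|\le2$ and $j\neq0$ are equicontinuous on the Schwartz space. Hence for all $N$
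\begin{equation}
|\partial_{z,y}^\alpha\Phi|+|\partial_{z,y}^\alpha W|\preceq(1+|z_2|)^{-N}\qquad\text{if }|z_1|\le1. \label{enear}
\end{equation}
If $\pm z_1\geq1$, then $W_j=e^{iz_1\partial_{z_2}^2/(2j)}f_j^\pm$, where every Schwartz seminorm of $f_j^\pm$ is $\preceq|j|^{-N}$ for all $N$. The formula for the kernel gives
\[
W_j(z)=c_j^\pm\,|z_1|^{-1/2}e^{ijz_2^2/(2z_1)}\int e^{-ijsz_2/z_1}\,e^{ijs^2/(2z_1)}f_j^\pm(s)\,ds
\]
with $|c_j^\pm|^2=|j|/(2\pi)$. Integrating by parts and summing over $j$ one obtains
\begin{equation}
W=|z_1|^{-1/2}F\Big(\frac1{z_1},\frac{z_2}{z_1},\,y+\frac{z_2^2}{2z_1}\Big)\qquad\text{if }|z_1|\geq1, \label{efar}
\end{equation}
where every derivative of $F(\cdot,\xi,\cdot)$, in all three variables, is $\preceq(1+|\xi|)^{-N}$. Since the propagators are unitary, one also has $\iint|\partial_{z_1}^k\partial_y^lW|^2\,dz_2\,dy\preceq1$ uniformly in $z_1$. Therefore
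\begin{equation}
\|\partial_1^k\partial_y^lW\|_{L_2(B\times\T)}\preceq\ell^{-k}w^{1/2}\le a^{3/2}\qquad\text{if }k\le2. \label{eWL2}
\end{equation}

We cut the beam off to the rectangle $R=\{|x_1|\le h+\varrho/2,\ |x_2|\le b\}\subset B$. Let $\omega(x)=\omega_1(x_1)\,\omega_2(x_2/b)$ be supported in $R$, where $\omega_1$ and $\omega_2$ are fixed smooth functions which equal $1$ on $[-h,h]$ and $[-\frac12,\frac12]$, respectively. Set
\[
v=g+\omega W.
\]
If $x\in R$ and $|x_2|\geq b/2$, then $|z_2|/(1+|z_1|)\geq c\,a^{-1/8}$. By (\ref{enear}) and (\ref{efar}), at such points $W$ and all its derivatives are $O(a^N)$ for every $N$.

On $(R\setminus B_0)\times\T$ we shall use the coordinates $(x_1,x_2,y')$, where $y'=y+\kappa x_2^2/(2x_1)$. This change of coordinates preserves measure. Here $|x_1|$ is bounded below, $|z_1|^{-1/2}=a|x_1|^{-1/2}$ and $z_2/z_1=a^{-9}x_2/x_1$. So (\ref{efar}) gives, in the new coordinates,
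\begin{equation}
\partial_1^i(a^9\partial_2)^j\partial_{y'}^k(\omega W)\preceq a\qquad\text{on }(R\setminus B_0)\times\T. \label{emirror}
\end{equation}

\medskip\noindent{\bf Step 4. The reflection.}
Fix $S_0\in C^\infty(\R)$ with $S_0(s)=s$ for $s\geq0$ and $S_0(s)=0$ for $s\le-1$. Let $S(s)=\sigma S_0(s/\sigma)$, where $\sigma=a^{10+1/4}$ if $x\in B$ and $\sigma=a^{16}$ if $x\notin B$. Define
\[
\cU=\begin{cases}v&\text{if }x\in B_0,\\ S(v)&\text{if }x\notin B_0.\end{cases}
\]
By (\ref{emirror}) one has $v>0$ near $\partial B_0\cup\partial B$. So $\cU$ is smooth. It equals $G$ outside a bounded set, and $\|\cU-G\|\to0$ by (\ref{eg}) and (\ref{eWL2}). Let
\[
\Sigma=\{(x,y):x\notin B_0\text{ and }-\sigma\le v\le0\}.
\]
Then $\Sigma\subset(K'\cup B)\times\T$, and $\Sigma$ lies within distance $\preceq a$ of the circles. On $\Sigma$ one has $|\cU|\le c\sigma$. Outside $B_0$,
\[
L\cU=S''(v)\,Q+S'(v)\,Lv+\big(vS'(v)-S(v)\big),\qquad Q=|\nabla_xv|^2+2\kappa\,\partial_1v\,\partial_yv.
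\]
Define
\[
\cM=-(\ell w)^{-1}M+1_\Sigma\,S''(v)\,Q,\qquad\cR=L\cU-\cM.
\]
Then $\cM$ is smooth, with support in $(K'\cup B)\times\T$. We claim that $\|\cR\|\to0$. Indeed, by (\ref{eg}) and (\ref{eLW}),
\[
Lv=-(\ell w)^{-1}M+\omega(\partial_1^2-I)W+[L,\omega]W-\nu+o(1).
\]
The second term tends to zero by (\ref{eWL2}). In the commutator, the terms in which $\omega_2$ is differentiated are $O(a^N)$. The terms in which $\omega_1$ is differentiated are supported deep inside $D_\pm$, where $S'(v)=0$. The function $S'(v)\nu$ is bounded and is supported within distance $\preceq a$ of the circles. Finally, $vS'(v)-S(v)$ is $O(\sigma)$ on $\Sigma$ and vanishes elsewhere. This proves the claim.

\medskip\noindent{\bf Step 5. Estimates for the source.}
We show that for every integer $k\geq0$
\begin{equation}
(\tau L)^k\cM\preceq a^{-30+k/2}\qquad\text{and}\qquad\int_{B\times\T}|(\tau L)^k\cM|\,|\cU|\to0. \label{esource}
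\end{equation}
Since $L$ is local, it suffices to consider three regions.

{\em The support of $M$.} One has $\tau w^{-2}=2\pi a^{18}$ and $\ell w=a^{13}$. So by (\ref{eL0}) the function $(\tau L)^k\cM$ is $\preceq a^{-13+18k}$, on a set of measure at most $4a^{13}$. For $k=0$ its $L_1$-norm over this set is exactly $1$. By (\ref{ezero}) and (\ref{enear}) one has $|\cU|\le c\Lambda\lambda^{-2}+a^9|\Phi|\le c/\lambda$ on this set. Both assertions follow.

{\em The part of $\Sigma$ with $x\notin R$.} Here $v=\tilde G$ is independent of $y$. So $|(\tau L)^k\cM|\le c_k\sigma^{-1}(\tau\sigma^{-2})^k$, and $\tau\sigma^{-2}\le2\pi a^8$. This region has measure $O(\sigma)$, so the integral is $O(\sigma)$. We also record that
\begin{equation}
\|1_{K'}\cU\|^2=O(a^{48})=o(\tau). \label{eold}
\end{equation}

{\em The part of $\Sigma$ with $x\in R$.} In the coordinates $(x_1,x_2,y')$ let $Y_1=\partial_1$, $Y_2=a^8\partial_2$ and $Y_3=a^{-1}\partial_{y'}$. The old derivatives $\partial_1$ and $\partial_2$ become $\partial_1-\frac{\kappa x_2^2}{2x_1^2}\partial_{y'}$ and $\partial_2+\frac{\kappa x_2}{x_1}\partial_{y'}$. The two terms $\pm\kappa^2x_2^2x_1^{-2}\partial_{y'}^2$ which arise from $\partial_2^2$ and $2\kappa\partial_1\partial_y$ cancel. What remains is
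\[
L+I=2\kappa a\,Y_1Y_3+\frac{2\kappa x_2}{a^7x_1}\,Y_2Y_3+\frac{\kappa a}{x_1}\,Y_3+a^{-16}Y_2^2+\Big(Y_1-\frac{\kappa ax_2^2}{2x_1^2}\,Y_3\Big)^2 .
\]
Say that a function has size $\varsigma$ if its derivative $Y^\alpha$ is $\preceq\varsigma\,\sigma^{-|\alpha|}$ for all $\alpha$. The size of a product is the product of the sizes. Since
\[
\kappa a=a^{-19},\qquad\kappa ba^{-7}=a^{-18-1/8},\qquad\kappa ab^2=a^{-5/4},
\]
one can write $L+I=\sum c_{ij}Y_iY_j+\sum c_iY_i$ with coefficients of size $a^{-19}$.

By (\ref{emirror}) one has $Y^\alpha v\preceq a^{1-|\alpha|}\le\sigma^{1-|\alpha|}$ if $|\alpha|\geq1$. So $Y_iv$ has size $1$ and $S''(v)$ has size $\sigma^{-1}$. The function $Q=\sum c_{ij}\,Y_iv\,Y_jv$ has size $a^{-19}$. Hence $\cM$ has size $a^{-19}\sigma^{-1}\le a^{-30}$. Each application of $\tau L$ multiplies the size by $\tau a^{-19}\sigma^{-2}=2\pi a^{1/2}$. This gives the first assertion in (\ref{esource}).

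The region lies near the two points $\pm(h-\varrho,0)$, at which $\partial_1\tilde G\neq0$. By (\ref{emirror}) the function $|Y_1v|$ is bounded below on a fixed neighbourhood of these points in $R$. So the region has measure $O(\sigma b)$, and its contribution to the integral in (\ref{esource}) is
\[
\preceq a^{-19}\sigma^{-1}\cdot\sigma\cdot\sigma b=a^{1/8}.
\]
This completes the proof of (\ref{esource}). Outside $B_0$ one has $\partial_y^2\cU=S'(v)\partial_y^2v+S''(v)(\partial_yv)^2$. So the same bound for the measure, with (\ref{eWL2}) and (\ref{emirror}), gives
\begin{equation}
\|\partial_y^2\cU\|\preceq w^{1/2}+a^2\sigma^{-1}(\sigma b)^{1/2}=a^{11/2}+a^{21/16}. \label{eyy}
\end{equation}

\medskip\noindent{\bf Step 6. Conclusion.}
Let $\varphi(s)=(e^{is}-1)/s$ and let $\varphi_{60}$ be its Taylor polynomial of degree $60$. Then $|\varphi(s)|\le1$ and $|\varphi(s)-\varphi_{60}(s)|\le|s|^{61}$ for real $s$. Set $\hat\mu=\varphi_{60}(\tau L)\cM$, which is supported in $(K'\cup B)\times\T$. Then
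\[
e^{i\tau L}\cU-\cU=\tau\varphi(\tau L)(\cM+\cR)=\tau(\hat\mu+\hat r),
\]
where $\|\hat r\|\le\|\cR\|+\|(\tau L)^{61}\cM\|\to0$ by Step~4 and (\ref{esource}). Also $\int_{B\times\T}|\hat\mu|\,|\cU|\to0$ by (\ref{esource}). By (\ref{esource}) and (\ref{eyy}),
\[
\tau\|(L+\kappa^2\partial_y^2)\cU\|\le\tau\|\cM\|+\tau\|\cR\|+2\pi\|\partial_y^2\cU\|\to0.
\]
Take $u=\cU^\vartheta$, $\mu=\hat\mu^\vartheta$ and $r=\hat r^\vartheta$. By (\ref{elift}) the required identity holds for almost every $\vartheta$. Together with (\ref{eold}) we have shown that the mean over $\vartheta$ of the expression in (\ref{equasi}) tends to zero. For each $\tau$ choose such a $\vartheta$ at which the expression does not exceed its mean.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pobst}]
Let $u,\mu,r$ be as in Lemma~\ref{lquasi}. Define $\theta=1$ on $K'$, $\theta=0$ outside $K'\cup B$ and
\[
\theta=\frac{\tau|\mu|}{\tau|\mu|+|u|}\quad\text{on }B,
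\]
where $0/0=0$. Let $p=1-\theta$. On $B$ one has $\tau p|\mu|=\theta|u|$ and $\theta|u|^2\le\tau|\mu|\,|u|$. So $\tau p\mu-\theta u=\theta^{1/2}q$ on $\R^2$, with
\[
\|q\|^2\le\|1_{K'}u\|^2+4\tau\int_B|\mu|\,|u|=o(\tau).
\]
Let $t\in[T^{-1},T]$, $n=\lceil t/\tau\rceil$ and $s=t/n$. Then $|s-\tau|\le T\tau^2$, so $\|U_su-U_\tau u\|\le T\tau^2\|Hu\|=o(\tau)$. Hence
\[
pU_su-u=\theta^{1/2}q+\tau pr+p(U_s-U_\tau)u,
\]
and the last two terms have norm $o(\tau)$. Lemma~\ref{lstab} with $u_k=u$ gives $\|(pU_s)^nu-u\|\to0$ as $\tau\downarrow0$, uniformly in $t$. The same then holds with $G$ in place of $u$.

Fix $\tau<\varepsilon$ such that $\|G\|^2-\RRe((pU_s)^nG,G)\le\varepsilon^2/4$ for all these $t$. Only finitely many $n$ occur, and $s$ stays in a compact subset of $(0,\infty)$. By Lemma~\ref{lrelax} there is a disc set $E\subset B$ such that $\|G\|^2-\RRe((PU_s)^nG,G)\le\varepsilon^2/2$ for all these $t$. Since $PU_s$ is a contraction, $\|(PU_s)^nG-G\|^2\le\varepsilon^2$.
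\end{proof}

\section{Divergence} \label{S5}

We keep the notation $H=I-\Delta$ and $U_s=e^{-isH}$, and use three standard properties of Green functions. The map $x\mapsto G_{D,x}$ is continuous from $D$ into $L_2$. If $x\in D'\subset D$, then $0\le G_{D',x}\le G_{D,x}$. Finally, suppose one removes from $D$ closed discs around finitely many points different from $x$. Then the Green function with pole $x$ converges in $L_2$ to $G_{D,x}$ as the radii tend to zero, because points in the plane have capacity zero.

\begin{proof}[Proof of Theorem~\ref{tdiv}]
Let $\varepsilon_k=2^{-k-1}\|\Gamma\|$. We construct increasing disc sets $K_k$ and radii $\delta_k>0$ with $K_k\cap\overline{B(0,\delta_k)}=\emptyset$. Write $\Omega_k=\R^2\setminus K_k$, $P_k=1_{\Omega_k}$ and $G_k=G_{\Omega_k,0}$. Start with $K_0=\emptyset$ and $\delta_0=1$, so that $G_0=\Gamma$.

Suppose $K_{k-1}$ and $\delta_{k-1}$ have been chosen. We make three choices in turn.
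\begin{itemize}
\item Choose $x_k$ with $0<|x_k|<\delta_{k-1}$ and $\|G_{\Omega_{k-1},x_k}-G_{k-1}\|<\varepsilon_k$.
\item Choose an open disc $B$ with centre $x_k$ such that $\overline B\subset B(0,\delta_{k-1})\setminus\{0\}$ and $\|G_{\Omega_{k-1}\setminus\overline B,0}-G_{k-1}\|\le\varepsilon_k$.
\item Choose $D_\pm\subset B$ so small that the function $G$ in Section~\ref{S4}, for $K'=K_{k-1}$ and $x_0=x_k$, satisfies $\|G-G_{k-1}\|\le\varepsilon_k$.
\end{itemize}
Apply Proposition~\ref{pobst} with $\varepsilon=\varepsilon_k$ and $T=k$ to obtain $\tau_k<\varepsilon_k$ and $E\subset B$. Set $K_k=K_{k-1}\cup E$. Monotonicity gives $\|G_k-G_{k-1}\|\le\varepsilon_k$, so $\|G-G_k\|\le2\varepsilon_k$. Hence, with $n_k(t)=\lceil t/\tau_k\rceil$,
\begin{equation}
\|(P_kU_{t/n_k(t)})^{n_k(t)}G_k-G_k\|\le5\varepsilon_k\qquad(k^{-1}\le t\le k). \label{ebad}
\end{equation}
The set $\Omega_k$ satisfies the exterior corkscrew condition. So by Theorem~\ref{tconv} there is an $N_k\geq k$ such that
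\begin{equation}
\|(P_kU_{t/N_k})^{N_k}G_k-e^{-itH_{\Omega_k}}G_k\|\le\varepsilon_k\qquad(0\le t\le k). \label{egood}
\end{equation}
If $P'$ is an indicator function with $|P_k-P'|\le1_{B(0,\delta)}$, then
\[
\|(P_kU_s)^nG_k-(P'U_s)^nG_k\|\le\sum_{j<n}\|1_{B(0,\delta)}U_s(P_kU_s)^jG_k\|.
\]
For bounded $n$ and $s$ the vectors $U_s(P_kU_s)^jG_k$ lie in a compact set. So we can choose $\delta_k\le\delta_{k-1}/2$ with $K_k\cap\overline{B(0,\delta_k)}=\emptyset$ such that the left hand sides of (\ref{ebad}) and (\ref{egood}) remain at most $6\varepsilon_k$ when $P_k$ is replaced by any such $P'$ with $\delta=\delta_k$. This completes the induction.

Let $K=\{0\}\cup\bigcup_kK_k$, $\Omega=\R^2\setminus K$ and $P=1_\Omega$. Then $K$ is compact, $\Omega$ is connected and $|P_k-P|\le1_{B(0,\delta_k)}$ for all $k$. The limit $\psi=\lim G_k$ exists in $L_2$. It is real, it vanishes almost everywhere on $K$, and $\|\psi\|\geq\|\Gamma\|/2$.

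The domains $D(\h_{\Omega_k})$ decrease and their intersection is $D(\h_\Omega)$. By the monotone convergence theorem for forms which need not be densely defined (\cite{Sim} Theorem~4.1, or \cite{BE} Theorem~2.2), one has $H_{\Omega_k}^{-1}P_k\to H_\Omega^{-1}P$ strongly. Hence $F(H_{\Omega_k})\psi\to F(H_\Omega)\psi$ for all $F\in C_0([1,\infty))$. Since $\psi\in L_2(\Omega)$, this extends to all bounded continuous $F$. Therefore, for every $t>0$,
\[
\lim_{k\to\infty}(PU_{t/N_k})^{N_k}\psi=e^{-itH_\Omega}\psi\qquad\text{and}\qquad\lim_{k\to\infty}(PU_{t/n_k(t)})^{n_k(t)}\psi=\psi.
\]
Both $N_k$ and $n_k(t)$ tend to infinity. Multiplication by $e^{it}$ converts $I-\Delta$ back to $-\Delta$ and gives Statements~(a) and~(b). The case $t<0$ follows by complex conjugation.

Suppose the two limits agree for some $t\neq0$. Then the spectral measure of $\psi$ for $H_\Omega$ is concentrated on a countable set, so $H_\Omega$ has an eigenfunction $\phi$. It satisfies $-\Delta\phi=E\phi$ in $\Omega$ with $E=\|\nabla\phi\|^2/\|\phi\|^2>0$. By Rellich's theorem \cite{Rel}, a square integrable solution of this equation in the exterior of a disc vanishes there. As $\phi$ is real analytic and $\Omega$ is connected, $\phi=0$. This contradiction proves Statement~(c). It also shows that $K$ contains infinitely many discs, since otherwise Theorem~\ref{tconv} would give convergence.

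If $d\geq3$, take $\Omega\times\R^{d-2}$. The Zeno product is then the tensor product of the planar one with the free unitary group in $L_2(\R^{d-2})$. So it does not converge weakly at $\psi\otimes\phi'$ for any non-zero $\phi'\in L_2(\R^{d-2})$.
\end{proof}

\end{document}
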